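\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hk}{\mathcal{H}(\underline{k})}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\eps}{\epsilon}
\newcommand{\ueps}{\underline{\epsilon}}
\newcommand{\Sig}{\Sigma}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title[Small saddle connections in rank one]{A short proof of the volume bound for surfaces with small saddle connections in rank one affine submanifolds}
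\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nguyen's theorem that, in a rank one affine submanifold, the unit area surfaces with $\nu$ independent saddle connections shorter than $\eps$ have volume $O(\eps^{2\nu})$. The proof uses neither algebraicity nor a compactification of moduli space.
\end{abstract}

\maketitle

\section{Introduction}

A translation surface is a pair $M=(X,\omega)$, where $\omega$ is a non-zero holomorphic $1$-form on a compact Riemann surface $X$. Let $\Sig$ be the set of zeros of $\omega$, and let $\Aa(M)$ be the area of the flat metric. The surfaces whose zeros have prescribed orders $\underline{k}$ form a stratum $\Hk$, on which the class of $\omega$ in $H^1(M,\Sig,\mathbb{C})$ provides local coordinates.

The group $\GL^+(2,\R)$ acts on $\Hk$. By \cite{EM,EMM}, its orbit closures are the \emph{affine submanifolds}: properly immersed connected submanifolds $\Mm$ that are modeled on subspaces $V\oplus iV$, with $V\subset H^1(M,\Sig,\R)$. Lebesgue measure on these subspaces defines a measure $\vol$ on $\Mm$, and hence an $\SL(2,\R)$-invariant probability measure $\vol_1$ on the unit area locus $\Mm_1$. Let $\pp:H^1(M,\Sig,\R)\to H^1(M,\R)$ be the projection. Then $\Mm$ has \emph{rank one} if $\dim\pp(V)=2$.

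The formula of Eskin--Kontsevich--Zorich \cite{EKZ} for sums of Lyapunov exponents requires that surfaces with two short non-parallel cylinders be rare. Avila--Matheus--Yoccoz \cite{AMY} established this for every $\Mm$, with the bound $o(\eps^2)$ for two non-parallel saddle connections shorter than $\eps$. The expected bound for $\nu$ independent saddle connections is $O(\eps^{2\nu})$. It is due to Masur--Smillie \cite{MS} for strata, to Nguyen \cite{Ng} in rank one, and to Dozier \cite{Doz} in general. The last two proofs use Filip's theorem that $\Mm$ is algebraic \cite{Fil}, and study $\Mm$ near the boundary of a compactification (Deligne--Mumford in \cite{Ng}, multi-scale in \cite{Doz}).

This note gives a direct proof in rank one. For $\ueps=(\eps_1,\dots,\eps_\nu)$, let $\Mm(\ueps)$ be the set of $M\in\Mm$ that have saddle connections $e_1,\dots,e_\nu$, linearly independent in $(T_M\Mm)^*$, with $|e_i|<\eps_i\sqrt{\Aa(M)}$ for all $i$.

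\begin{Theorem}\label{thm:main}
Let $\Mm$ be a rank one affine submanifold. There is a constant $C_0$ such that, for all $\nu\geq1$ and all $\eps_1,\dots,\eps_\nu\in(0,1]$,
$$
\int_{\Mm(\ueps)}e^{-\Aa}\,d\vol< C_0\,\eps_1^2\cdots\eps_\nu^2
\qquad\text{and}\qquad
\vol_1\big(\Mm(\ueps)\cap\Mm_1\big)< C_0\,\eps_1^2\cdots\eps_\nu^2 .
$$
\end{Theorem}

The main theorem of \cite{Ng} is the case $\eps_1=\dots=\eps_\nu$, $\nu<\dim_{\mathbb{C}}\Mm$. The version with different $\eps_i$ is the rank one case of Dozier's theorem, and it costs nothing extra here.

We keep Nguyen's plan, which is to cover almost all of $\Mm$ by finitely many charts built from cylinder decompositions and to integrate on each. Both steps become short through one observation: a class in $\ker\pp$ is the coboundary of a function on $\Sig$, so its value on a path does not grow with the length of the path. In Section~\ref{sec:finite} this makes horizontal separatrices level curves of a piecewise affine function. That gives the finiteness of the charts, and replaces the analysis of cusps in \cite[\S3]{Ng}. In Section~\ref{sec:int} it bounds the number of cylinders that a small saddle connection can cross, after which the volume estimate is linear algebra. Apart from the definition of $\Mm$, we quote only three classical theorems, valid for all translation surfaces (\S\ref{sec:quoted}).

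Several ideas are borrowed. Recurrence of the horocycle flow was used to prove finiteness statements by Smillie--Weiss \cite{SW} for closed orbits, and by Mirzakhani--Wright in their Cylinder Finiteness Theorem \cite[Th.~5.1]{MirW}. It is noted in \cite[Rem.~3.2]{Ng} that the finiteness of the charts can also be extracted from the proof of the latter, which is considerably more involved since it treats all ranks. Comparing a surface with a periodic limit of its horocycle orbit, and taking closures in the torus of twists, are techniques from Wright's work on cylinder deformations \cite{Wr}. We use no theorem of \cite{Ng,MirW,Wr}.

\section{Preliminaries on rank one submanifolds}\label{sec:prelim}

\subsection{Generic and normalized surfaces}
In period coordinates, a small neighborhood of a point of the closed set $\Mm$ is a finite union of open pieces of subspaces $V\oplus iV$, all of the same complex dimension $d$. We call these $V$ the \emph{branches} at that point. Homology classes are regarded as linear forms on $V$.

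Write $[\omega]=x+iy$ and $K=V\cap\ker\pp$. The cup product of $\pp(x)$ and $\pp(y)$ is the area, so these classes are independent, and rank one means that
\begin{equation}\label{eq:split}
V=\R x\oplus\R y\oplus K.
\end{equation}
For each $w\in K$ there is a function $\varphi:\Sig\to\R$, which may be chosen to depend linearly on $w$, such that
\begin{equation}\label{eq:cob}
w(\gamma)=\varphi(q)-\varphi(p)\quad\text{for every path $\gamma$ from $p\in\Sig$ to $q\in\Sig$.}
\end{equation}

Call $M\in\Mm$ \emph{generic} if it has only one branch $V$, and if any two classes in $H_1(M,\Sig,\Z)$ with parallel periods are linearly dependent on $V$. This property is $\GL^+(2,\R)$-invariant. It holds almost everywhere, because distinct branches meet in a null set, and because $x(c)y(c')-x(c')y(c)$ is a non-zero polynomial on $V\oplus iV$ whenever $c,c'$ are independent on $V$.

\begin{Definition}
A surface $M\in\Mm$ is \emph{normalized} if it is generic, has area one, contains a horizontal cylinder, and its shortest horizontal saddle connection has length one.
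\end{Definition}

Let $M$ be normalized, and let $a$ be a shortest horizontal saddle connection, oriented so that $x(a)=1$. On $V$, every horizontal saddle connection is proportional to the core curve of a horizontal cylinder, and a closed curve vanishes on $K$. By \eqref{eq:split}, all horizontal saddle connections therefore have the same kernel in $V$, namely
\begin{equation}\label{eq:T}
T:=\{v\in V:\ v(a)=0\}=\R y\oplus K .
\end{equation}

\subsection{Three classical theorems}\label{sec:quoted}
Let $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ be the horocycle flow. It preserves the set of normalized surfaces. A surface is \emph{horizontally periodic} if it is the union of its closed horizontal cylinders. This holds exactly when every horizontal separatrix is a saddle connection.

\begin{Theorem}[{Masur \cite{Mas}; see \cite[Th.~1.1(a), 1.2]{Vor}}]\label{thm:Mas}
There is a constant $\kappa_0$ such that every $M\in\Hk$ contains a cylinder of circumference at most $\kappa_0\sqrt{\Aa(M)}$.
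\end{Theorem}

\begin{Theorem}[{Minsky--Weiss \cite{MinW}; see \cite[Th.~10.3]{BSW}}]\label{thm:MW}
There is a compact subset of $\Hk$ that meets the horocycle orbit of every unit area surface having no horizontal saddle connection of length less than one.
\end{Theorem}

\begin{Theorem}[{Smillie--Weiss \cite[Cor.~6]{SW}}]\label{thm:SW}
The closure of any horocycle orbit in $\Hk$ contains a horizontally periodic surface.
\end{Theorem}

\subsection{Cylinder charts}\label{sec:charts}
Let $M_0$ be normalized and horizontally periodic, with periods $x_0+iy_0$, and with $V,K,T,a$ as above. Let $C_1,\dots,C_k$ be its horizontal cylinders and $\ell_1,\dots,\ell_k$ their circumferences. In each $C_j$ choose a saddle connection $b_j$ going from the bottom to the top. We identify the space of classes $v\in H^1(M_0,\Sig,\R)$ that vanish on all horizontal saddle connections with $\R^k$, by $v_j=v(b_j)$. Thus $T=V\cap\R^k$. Put $T_+=T\cap\R_{>0}^k$.

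For $\xi\in\R^k$ and $\eta\in\R^k_{>0}$, apply to each $C_j$ the linear map that fixes horizontal vectors and sends the vector of $b_j$ to $(x_0(b_j)+\xi_j,\eta_j)$. The resulting surface $M_0(\xi,\eta)$ has periods $x_0+\xi+i\eta$ and area $\sum_j\ell_j\eta_j$. Define
$$
Q(M_0)=\{M_0(\xi,\eta):\ \xi\in T,\ \eta\in T_+\}.
$$
Since $u_t\cdot M_0(\xi,\eta)=M_0(\xi+t\eta,\eta)$, this family is invariant under $u_t$, and $Q(u_tM_0)=Q(M_0)$. The \emph{chart} of $M_0$ is the map
$$
\Phi(\theta,r,\xi,\eta)=e^{i\theta}\cdot\diag(r,r^{-1})\cdot M_0(\xi,\eta),
\qquad(\theta,r,\xi,\eta)\in\R\times\R_{>0}\times T\times T_+ .
$$
We do not need it to be injective. The periods of $\Phi(\theta,r,\xi,\eta)$ are
\begin{equation}\label{eq:periods}
[\omega]=e^{i\theta}\big(r(x_0+\xi)+i\,r^{-1}\eta\big).
\end{equation}

\begin{Lemma}\label{lm:chart}\hfill
\begin{itemize}
\item[(a)] The map $\Phi$ takes values in $\Mm$, with $V$ as a branch at each point, and $\Phi^*d\vol=c\,r\,d\theta\,dr\,d\xi\,d\eta$ for a constant $c$.
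\item[(b)] There is a bounded set $B\subset T$ such that every surface in $Q(M_0)$ equals $M_0(\xi,\eta)$ for some $\xi\in B$ and $\eta\in T_+$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Complete $a$ to a basis of $V^*$ by forms $\lambda_1,\dots,\lambda_{d-1}$ that vanish on $x_0$. They restrict to coordinates on $T$. In this basis, \eqref{eq:periods} has coordinates $re^{i\theta}$ and $e^{i\theta}(r\lambda_j(\xi)+ir^{-1}\lambda_j(\eta))$. So \eqref{eq:periods} is a local diffeomorphism to $V\oplus iV$ with Jacobian $r$.

The set of parameters having a neighborhood that is mapped into $\Mm$ is open and contains $(0,1,0,y_0)$. It is also closed, because $\Mm$ is closed, and because an open piece of $V\oplus iV$ can lie in a finite union of branches only if $V$ is one of them. The domain of $\Phi$ is connected, and (a) follows.

(b) The surface $M_0(\xi,\eta)$ depends only on $\xi$ modulo the lattice of Dehn twists $\Lambda=\bigoplus_j\ell_j\Z$. The closure of the image of $T$ in $\R^k/\Lambda$ is a subtorus. Let $T'\supset T$ be its Lie algebra. As $\Mm$ is closed, $M_0(\xi,y_0)\in\Mm$ for all $\xi\in T'$. As $V$ is the only branch at $M_0$, taking $\xi$ small gives $T'\subset V\cap\R^k=T$. Hence $T/(T\cap\Lambda)$ is compact.
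\end{proof}

\section{A finite family of charts}\label{sec:finite}

\subsection{Statement of the finiteness theorem}
The following statement plays the role of \cite[Th.~3.1]{Ng}. Its first assertion is the generic case of Wright's complete periodicity theorem \cite{Wr}, which we obtain along the way.

\begin{Theorem}\label{thm:finite}
Every normalized surface is horizontally periodic, and finitely many of the families $Q(M_0)$ contain all normalized surfaces.
\end{Theorem}

\subsection{Surfaces close to a periodic surface}

\begin{Lemma}\label{lm:local}
Let $(M_n)$ be a sequence of normalized surfaces converging to a horizontally periodic surface $M\in\Hk$. After passing to a subsequence, every $M_n$ is horizontally periodic, and $M_n\in Q(M_m)$ for all $m,n$.
\end{Lemma}

\begin{proof}
Triangulate each horizontal cylinder of $M=(X,\omega)$ by saddle connections joining its bottom to its top. For large $n$, the surface $M_n$ is obtained by slightly changing the shapes of these triangles. So we regard its form $\omega_n$ as a closed form on $M$ that is constant on each triangle, with $\omega_n\to\omega$. Write $x_n+iy_n$ and $x+iy$ for the periods. Passing to a subsequence, we assume that all the $M_n$ lie on one branch $V$ at $M$.

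\smallskip
\noindent\emph{Step 1: the imaginary parts.}
A shortest horizontal saddle connection of $M_n$ is a path of bounded length on $M$. Such paths represent finitely many homology classes, so we may assume that the class $a$ is the same for all $n$. In the limit, $x(a)=1$ and $y(a)=0$. By \eqref{eq:T} for $M_n$, the class $a$ vanishes on $K$. Since $y_n(a)=0$, the decomposition \eqref{eq:split} of $y_n$ at $M$ has no component along $x$:
$$
y_n=\beta_ny+w_n,\qquad \beta_n\to1,\quad w_n\in K,\quad w_n\to0 .
$$
Let $\varphi_n$ be the function associated with $w_n$ by \eqref{eq:cob}, extended affinely over each triangle. Then $\varphi_n\to0$ uniformly, and
$$
\im\omega_n=\beta_n\im\omega+d\varphi_n ,
$$
since both sides are constant on each triangle and have the same integrals along its edges.

\smallskip
\noindent\emph{Step 2: separatrices are level curves.}
Let $N$ be the complement in $M$ of the middle circles of the horizontal cylinders. On $N$ we have $\im\omega=dh$, where $h$ is the signed vertical distance to the nearest horizontal saddle connection. Thus $\im\omega_n=dh_n$ on $N$, where $h_n=\beta_nh+\varphi_n$.

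Follow a horizontal separatrix of $M_n$ issuing from $p\in\Sig$. As long as it stays in $N$, it satisfies $h_n=\varphi_n(p)$, and hence $|h|\le2\max|\varphi_n|/\beta_n$. For large $n$ this is less than a quarter of the height of any horizontal cylinder of $M$. The separatrix therefore never reaches a middle circle, and it lies entirely in one level set of $h_n$.

Each triangle meets $N$ in two convex pieces, on each of which $h_n$ is affine and non-constant. So this level set meets each piece in at most one segment. A separatrix never retraces a segment, so ours is a saddle connection, and it passes through each triangle at most twice. In particular $M_n$ is horizontally periodic.

\smallskip
\noindent\emph{Step 3: conclusion.}
The number of horizontal saddle connections of $M_n$ is determined by the stratum. By Step 2, the oriented graph that they form consists of a bounded number of segments in a fixed triangulation. There are finitely many such graphs up to isotopy relative to $\Sig$, so we may assume that the graph is the same for all $n$. The surfaces $M_n$ then have the same cylinders, glued in the same pattern, and the same space $T=V\cap\ker a$.

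The class $\xi=x_n-x_m$ lies in $V$ and vanishes on $a$, so it lies in $T$. Hence corresponding horizontal saddle connections of $M_m$ and $M_n$ have equal lengths. Also $y_n\in T_+$, since its coordinates are the heights of the cylinders of $M_n$. A cylinder is determined by its boundary and by the period of one arc crossing it, so $M_n=M_m(\xi,y_n)\in Q(M_m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
Let $(M_n)$ be any sequence of normalized surfaces. By Theorem~\ref{thm:MW}, some subsequence of $u_{s_n}M_n$ converges to a surface $M'$, for suitable $s_n$. By Theorem~\ref{thm:SW}, some sequence $u_{t_j}M'$ converges to a horizontally periodic surface $M$. A diagonal choice gives indices $n_1<n_2<\cdots$ such that $u_{t_j+s_{n_j}}M_{n_j}\to M$, and Lemma~\ref{lm:local} applies to this sequence. Periodicity and the families $Q$ are invariant under the horocycle flow, so the conclusion of that lemma holds for a subsequence of $(M_n)$ itself.

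Taking a constant sequence shows that every normalized surface is horizontally periodic. If no finite collection of families sufficed, we could choose normalized surfaces with $M_n\notin Q(M_1)\cup\dots\cup Q(M_{n-1})$ for every $n$, contradicting what we have just shown. \qed

\section{Integration on a cylinder chart}\label{sec:int}

Fix a chart $\Phi$, with the notation of \S\ref{sec:charts}. Put $\kappa=2\kappa_0$ and
$$
D=\Big\{\eta\in T_+:\ 1\le\textstyle\sum_j\ell_j\eta_j\le2\Big\},\qquad
\Omega=[0,2\pi]\times(0,\kappa]\times B\times D .
$$
Both $B$ and $D$ are bounded. In this section, all constants and bounds depend only on the chart.

\subsection{Small saddle connections in a chart}

\begin{Lemma}\label{lm:small}
There are a finite set $F\subset H_1(M_0,\Sig,\Z)$ and a constant $C$ with the following property. Let $0<\eps\le1$, and let $e$ be a saddle connection of length at most $2\eps$ on a surface $(X,\omega)=\Phi(\theta,r,\xi,\eta)$, where $(\theta,r,\xi,\eta)\in\Omega$. Then, as a form on $V$, $e$ is a linear combination of classes $f\in F$ with $|\omega(f)|\le C\eps$.
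\end{Lemma}

\begin{proof}
We put the horizontal saddle connections of $M_0$ in $F$, and so may assume that $e$ is not one of them. View $e$ as an upward saddle connection of $M_0(\xi,\eta)$. By \eqref{eq:periods},
$$
|(x_0+\xi)(e)|\le2\eps/r,\qquad 0<\eta(e)\le2\eps r\le2\kappa .
$$
Suppose that $e$ crosses $C_j$ exactly $n_j$ times, so that $v(e)=\sum_jn_jv(b_j)$ for all $v\in T$.

We first bound the $n_j$. By \eqref{eq:T} we can write $\eta=sy_0+w$ with $w\in K$. The area depends only on the absolute periods, so $s$ is the area of $M_0(0,\eta)$, and $1\le s\le2$. Since $D$ is bounded, so is $w$. By \eqref{eq:cob}, $w(e)$ is bounded independently of $e$. Hence
$$
\sum_jn_j\,y_0(b_j)=y_0(e)=\frac{\eta(e)-w(e)}{s}
$$
is bounded. The heights $y_0(b_j)$ are fixed positive numbers, so the $n_j$ are bounded.

\smallskip
\noindent\emph{Case $r\ge\eps$.} The horizontal extent of $e$ on $M_0(\xi,\eta)$ is at most $2$. Carried back to $M_0$, each passage of $e$ through $C_j$ becomes a segment with horizontal extent at most $2+|\xi_j|$ and vertical extent $y_0(b_j)$. So $e$ becomes a path of bounded length on the fixed surface $M_0$. Its class belongs to a finite set, which we add to $F$, and we take $f=e$.

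\smallskip
\noindent\emph{Case $r<\eps$.} The class $f=\sum_jn_jb_j$ belongs to a finite set, which we add to $F$. Since $e-f$ vanishes on $T$, it is a multiple of $a$ on $V$. Finally, $(x_0+\xi)(f)$ is bounded and $\eta(f)=\eta(e)$, so
$$
|\omega(a)|=r<\eps,\qquad|\omega(f)|\le r\,|(x_0+\xi)(f)|+\eta(e)/r\le C\eps.\qedhere
$$
\end{proof}

\subsection{The volume estimate in a chart}
For $\ueps\in(0,1]^\nu$, let $\Omega(\ueps)$ be the set of points of $\Omega$ whose image under $\Phi$ has saddle connections $e_1,\dots,e_\nu$ that are independent on $V$ and satisfy $|e_i|\le2\eps_i$. It is empty if $\nu>d$.

\begin{Proposition}\label{prop:int}
We have $\displaystyle\int_{\Omega(\ueps)}r\,d\theta\,dr\,d\xi\,d\eta=O(\eps_1^2\cdots\eps_\nu^2)$.
\end{Proposition}

\begin{proof}
Write each $e_i$ as in Lemma~\ref{lm:small} and expand the non-zero product $e_1\wedge\dots\wedge e_\nu\in\bigwedge^\nu V^*$. Some term is non-zero, so there are $f_1,\dots,f_\nu\in F$, independent on $V$, with $|\omega(f_i)|\le C\eps_i$. As $F$ is finite, it suffices to fix $f_1,\dots,f_\nu$ and to integrate over the subset of $\Omega$ where these inequalities hold. By \eqref{eq:periods}, they imply
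$$
|x_0(f_i)+\xi(f_i)|\le C\eps_i/r,\qquad|\eta(f_i)|\le C\eps_ir .
$$
Suppose that the forms $f_i$, $i\in I$, are independent on $T$. They are then part of a coordinate system on $T$. Since $B\times D$ is bounded, for fixed $(\theta,r)$ the pairs $(\xi,\eta)$ that satisfy the inequalities have measure
\begin{equation}\label{eq:slice}
O\Big(\prod_{i\in I}\frac{\eps_i}{r}\cdot\eps_ir\Big)=O\Big(\prod_{i\in I}\eps_i^2\Big).
\end{equation}

If all of $f_1,\dots,f_\nu$ are independent on $T$, we integrate \eqref{eq:slice} against $r\,d\theta\,dr$ over $[0,2\pi]\times(0,\kappa]$ and are done.

Otherwise, since $T=V\cap\ker a$, there is a relation $a=\sum_ic_if_i$ on $V$. Among the indices with $c_i\ne0$, let $j$ be one for which $\eps_j$ is largest. Then $r=|\omega(a)|=O(\eps_j)$. Moreover, $a$ and the $f_i$ with $i\ne j$ are independent on $V$, so the $f_i$ with $i\neq j$ are independent on $T$. Now \eqref{eq:slice} contributes $O(\prod_{i\ne j}\eps_i^2)$, and the integral of $r\,d\theta\,dr$ over $r=O(\eps_j)$ contributes $O(\eps_j^2)$.
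\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The set $\Mm(\ueps)$ is invariant under scaling, and $\vol$ is homogeneous. So both quantities in the theorem are fixed multiples of the volume of
$$
E=\{M\in\Mm(\ueps):\ 1\le\Aa(M)\le2\}.
$$

Let $M\in E$ be generic. By Theorem~\ref{thm:Mas}, it contains a cylinder of circumference at most $\kappa$, in some direction $\theta\in[0,2\pi]$. Let $r\le\kappa$ be the length of the shortest saddle connection in this direction. Then
$$
M=e^{i\theta}\cdot\diag(r,r^{-1})\cdot\diag(1,\Aa(M))\cdot M',
$$
where $M'$ is normalized. By Theorem~\ref{thm:finite} and Lemma~\ref{lm:chart}(b), we have $M'=M_0(\xi,\eta')$ with $\xi\in B$ and $\eta'\in T_+$, for some $M_0$ in a finite list that depends only on $\Mm$. Hence $M=\Phi(\theta,r,\xi,\eta)$, with $\eta=\Aa(M)\eta'\in D$. By Lemma~\ref{lm:chart}(a), the unique branch at $M$ is $V$, so $(\theta,r,\xi,\eta)\in\Omega(\ueps)$.

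Up to a null set, $E$ is thus covered by the sets $\Phi(\Omega(\ueps))$ of finitely many charts. Lemma~\ref{lm:chart}(a) and Proposition~\ref{prop:int} give $\vol(E)=O(\eps_1^2\cdots\eps_\nu^2)$. \qed

\begin{thebibliography}{MirW17}

\bibitem[AMY13]{AMY} A.~Avila, C.~Matheus and J.-C.~Yoccoz, \emph{$\SL(2,\R)$-invariant probability measures on the moduli spaces of translation surfaces are regular}, Geom. Funct. Anal. 23 (2013), 1705--1729.

\bibitem[BSW22]{BSW} M.~Bainbridge, J.~Smillie and B.~Weiss, \emph{Horocycle dynamics: new invariants and eigenform loci in the stratum $\mathcal{H}(1,1)$}, Mem. Amer. Math. Soc. 280 (2022); arXiv:1603.00808.

\bibitem[Doz23]{Doz} B.~Dozier, \emph{Measure bound for translation surfaces with short saddle connections}, Geom. Funct. Anal. 33 (2023); arXiv:2002.10026.

\bibitem[EKZ14]{EKZ} A.~Eskin, M.~Kontsevich and A.~Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES 120 (2014), 207--333.

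\bibitem[EM18]{EM} A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary measures for the $\SL(2,\R)$ action on moduli space}, Publ. Math. IH\'ES 127 (2018), 95--324.

\bibitem[EMM15]{EMM} A.~Eskin, M.~Mirzakhani and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\SL(2,\R)$ action on moduli space}, Ann. of Math. 182 (2015), 673--721.

\bibitem[Fil16]{Fil} S.~Filip, \emph{Splitting mixed Hodge structures over affine invariant manifolds}, Ann. of Math. 183 (2016), 681--713.

\bibitem[Mas86]{Mas} H.~Masur, \emph{Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. 53 (1986), 307--314.

\bibitem[MS91]{MS} H.~Masur and J.~Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. 134 (1991), 455--543.

\bibitem[MinW02]{MinW} Y.~Minsky and B.~Weiss, \emph{Nondivergence of horocyclic flows on moduli space}, J. Reine Angew. Math. 552 (2002), 131--177.

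\bibitem[MirW17]{MirW} M.~Mirzakhani and A.~Wright, \emph{The boundary of an affine invariant submanifold}, Invent. Math. 209 (2017), 927--984.

\bibitem[Ng12]{Ng} D.-M.~Nguyen, \emph{Volumes of the sets of translation surfaces with small saddle connections in rank one affine submanifolds}, arXiv:1211.7314.

\bibitem[SW04]{SW} J.~Smillie and B.~Weiss, \emph{Minimal sets for flows on moduli space}, Israel J. Math. 142 (2004), 249--260.

\bibitem[Vor03]{Vor} Y.~Vorobets, \emph{Periodic geodesics on translation surfaces}, arXiv:math/0307249.

\bibitem[Wr15]{Wr} A.~Wright, \emph{Cylinder deformations in orbit closures of translation surfaces}, Geom. Topol. 19 (2015), 413--438.

\end{thebibliography}

\end{document}
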